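\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pairs}{\mathbf{P}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of the Ramadas--Silversmith theorem]{A short proof of the
Ramadas--Silversmith theorem on cycle classes on $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramadas and Silversmith proved that the second graded piece of a natural
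filtration of $H_{2k}(\Mbar_{0,n},\Q)$ is a permutation representation of $S_n$,
and deduced the same for $H_4(\Mbar_{0,n},\Q)$. We give a short proof, with an
explicit isomorphism, using the two $\psi$ classes at the node of a boundary
divisor. We also reprove Ramadas's description of the first graded piece, and
confirm the conjectured dimensions of the other pieces.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Mbar_{0,n}$ be the moduli space of stable rational curves with $n$ marked
points. Keel \cite{Keel} showed that boundary strata span its homology, and
Kontsevich and Manin \cite{KM} determined the linear relations among them.

Relabeling the points makes each homology group a representation of $S_n$, whose
character can be computed by the methods of Getzler \cite{Getzler} or of
Bergstr\"om and Minabe \cite{BM}. The strata are permuted by $S_n$, but they are
far from independent. A basis that is permuted by $S_n$ is called a
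\emph{permutation basis}, and Ramadas and Silversmith \cite{RS} raised the
following question.

\begin{question}\label{q:Main}
Does $H_{2k}(\Mbar_{0,n},\Q)$ have a permutation basis for every $k$ and $n$?
\end{question}

Farkas and Gibney \cite{FG} found one for divisors, and work of Castravet and
Tevelev \cite{CT} provides one for the sum of all the homology groups. The case
$k=2$, and by duality the case $k=n-5$, was settled in \cite{RS}:

\medskip
\noindent\textbf{Theorem \ref{thm:Weak}.} \textit{For $n\ge3$, the space
$H_4(\Mbar_{0,n},\Q)$ has a permutation basis indexed equivariantly by the subsets
of $\{1,\ldots,n\}$ of odd size at least $5$, together with the unordered pairs of
disjoint subsets of size at least $3$.}
\medskip

Choi, Kiem and Lee \cite{CKL} later answered Question \ref{q:Main} for $k\le3$;
see \cite{CK} for a recent account. Our aim is to give a short proof of the
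results of \cite{RS}.

\subsection{The filtration and the main theorem}
Ramadas \cite{RamThesis,RamHurwitz} filtered $H_{2k}(\Mbar_{0,n},\Q)$ by counting
the vertices of valence at least $4$ in the dual tree of a stratum. Write
$Q^r_{k,n}$ for the graded pieces. The main theorem of \cite{RS} identifies
$Q^2_{k,n}$, for every $k$, with the permutation representation on a set
$\Pairs^2_{k,n}$ of weighted pairs of subsets. We prove it in an explicit form.

\medskip
\noindent\textbf{Theorem \ref{thm:Strong}.} \textit{For $k\ge0$ and $n\ge3$,
formula \eqref{eq:Phi}, whose coefficients are all $0$ or $1$, defines an
$S_n$-equivariant isomorphism $\Phi:Q^2_{k,n}\to\Q\Pairs^2_{k,n}$.}
\medskip

The difficulty is to show that enough strata are independent, and for this one
wants cohomology classes that tell them apart. Let $x$ and $y$ be the $\psi$
classes at the node of a boundary divisor $D$. The monomial
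$x^{\alpha_1}y^{\alpha_2}$, with $\alpha_1+\alpha_2=k$, picks out the right strata,
but it is only a class on $D$. Since the normal bundle of $D$ has first Chern
class $-(x+y)$, every multiple of $x+y$ extends to $\Mbar_{0,n}$. For one choice
of sign, $x^{\alpha_1}y^{\alpha_2}\pm x^k$ is such a multiple, and the extra term
$x^k$ vanishes on all the strata that concern us.

Theorem \ref{thm:Weak} also requires Ramadas's computation of $Q^1_{k,n}$
(Theorem \ref{thm:Q1}), which is quoted in \cite{RS}. We include a short proof of
that as well.

\subsection{Comparison with earlier proofs}
In \cite{RS}, independence is proved with an auxiliary map that was found by
computer experiment. That map is tested against every Kontsevich--Manin relation,
in six cases of which the last has nine subcases, and an induction along a second
filtration follows. Lemma \ref{lem:Classes} replaces all of this, and we never
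need to know that the Kontsevich--Manin relations are complete. Remark
\ref{rem:Signs} explains the coefficients of the auxiliary map. The spanning half
of our proof (Proposition \ref{prop:Exchange} and Lemma \ref{lem:Span}) is not
new: it is the exchange argument of \cite[\S3.2]{RS}, recast so that it can be
reused. The reduction by forgetful maps also has a counterpart there.

The proof in \cite{CKL} goes through wall crossing for moduli spaces of quasimaps,
and computes the characters of whole cohomology groups rather than of the pieces
$Q^r_{k,n}$. For $Q^1_{k,n}$, we take from \cite{RamKappa} the idea of pairing
with pullbacks of $\kappa$ classes, and replace the nested inductions of that
paper by a product formula. Division by $x+y$ on the boundary is a familiar
device, which appears for instance in Mumford's formula for the Chern character of
the Hodge bundle \cite{Mumford}.

\subsection{Outline of the paper}
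Section \ref{sec:Setup} lists the standard facts we use and states the results.
Theorem \ref{thm:Strong} is proved in Section \ref{sec:Proof}, and Theorem
\ref{thm:Q1} in Section \ref{sec:Q1}. Section \ref{sec:Dim}, on which nothing else
depends, proves the formula for $\dim Q^r_{k,n}$ conjectured in \cite{RS}.

\section{Background and notation}\label{sec:Setup}

Put $[n]=\{1,\ldots,n\}$. We use the same letter for a stable $n$-marked tree, the
corresponding closed stratum, and its homology class. The \emph{flags} at a vertex
$v$ are the edges and legs incident to it. The marks reached from $v$ through a
given flag form a \emph{branch} at $v$; the branches at $v$ partition $[n]$. Put
$d(v)=\val(v)-3$, and call $v$ \emph{large} if $d(v)>0$. A stratum is a product
$\prod_v\Mbar_v$, where $\Mbar_v\cong\Mbar_{0,\val(v)}$ has dimension $d(v)$.

We use only the following standard facts; see \cite{Keel}, \cite{AC} and
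\cite[Chapter XVII]{ACG}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:span} The $k$-dimensional strata span $H_{2k}(\Mbar_{0,n},\Q)$.

\item\label{F:rel} If a tree is cut into pieces along edges, a homology relation
may be applied to any one piece, by pushing forward along the gluing map. In
particular, as points are homologous, rearranging a trivalent subtree does not
change the class of a stratum. Also, if the branches at a vertex are $A,B,C,E$ and
the members of a set $\mathbf T$, then
\begin{equation}\label{eq:WDVV}
\sum_{\mathbf U\sqcup\mathbf V=\mathbf T}(AB\mathbf U\,|\,CE\mathbf V)
=\sum_{\mathbf U\sqcup\mathbf V=\mathbf T}(AC\mathbf U\,|\,BE\mathbf V),
\end{equation}
where each term is the tree obtained by splitting that vertex in two as shown.

\item\label{F:psi} On a stratum, $\psi_i$ is the pullback of the $\psi$ class of
the leg $i$ on the factor carrying that leg, and $\kappa_k$ is the sum of the
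pullbacks of the classes $\kappa_k$ of the factors. On $\Mbar_{0,k+3}$, both
$\psi_i^k$ and $\kappa_k$ have integral $1$.

\item\label{F:div} Let $D$ be the boundary divisor given by a partition
$[n]=P_1\sqcup P_2$, and let $x,y$ be the $\psi$ classes at the node on its two
factors. The normal bundle of $D$ has first Chern class $-(x+y)$. A stratum with
an edge separating $P_1$ from $P_2$ lies in $D$. Any other stratum either misses
$D$, or meets it transversally in the stratum obtained by splitting one vertex to
create such an edge.

\item\label{F:forget} For $N\subseteq[n]$ with $\abs N\ge3$, the forgetful map
$\pi_N:\Mbar_{0,n}\to\Mbar_{0,N}$ takes a stratum $\sigma$ onto a stratum
$\sigma_N$. On each factor it forgets the flags whose branches miss $N$, and it
drops the factor if fewer than three flags remain. Thus $(\pi_N)_*\sigma=\sigma_N$
if $N$ meets every branch at every large vertex of $\sigma$, and
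$(\pi_N)_*\sigma=0$ otherwise.
\end{enumerate}

\begin{Def}[\cite{RamThesis,RamHurwitz}]
Let $\St^r_{k,n}$ (resp.\ $\St^{\ge r}_{k,n}$) be the set of $k$-dimensional
strata with exactly (resp.\ at least) $r$ large vertices. Let
$Q^{\ge r}_{k,n}\subseteq H_{2k}(\Mbar_{0,n},\Q)$ be the span of
$\St^{\ge r}_{k,n}$, and let $Q^r_{k,n}=Q^{\ge r}_{k,n}/Q^{\ge r+1}_{k,n}$.
\end{Def}

For $k\ge1$, \ref{F:span} and complete reducibility give an isomorphism of
$S_n$-representations
\begin{equation}\label{eq:Decomp}
H_{2k}(\Mbar_{0,n},\Q)\cong Q^1_{k,n}\oplus\cdots\oplus Q^k_{k,n}.
\end{equation}

\begin{thm}[\cite{RamThesis,RamKappa}]\label{thm:Q1}
Let $k\ge1$ and $n\ge3$, and let $\Pairs^1_{k,n}$ be the set of $A\subseteq[n]$
with $\abs A\in\{k+3,k+5,\ldots\}$. There is an $S_n$-equivariant isomorphism
$Q^1_{k,n}\cong\Q\Pairs^1_{k,n}$.
\end{thm}

\begin{Def}[\cite{RS}]
The elements of $\Pairs^2_{k,n}$ are the unordered pairs
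$\Gamma=\{(P_1,\alpha_1),(P_2,\alpha_2)\}$, with $P_i\subseteq[n]$ and
$\alpha_i\in\Z_{>0}$, such that
\[
P_1\cap P_2=\emptyset,\qquad \alpha_1+\alpha_2=k,\qquad \abs{P_i}\ge\alpha_i+2 .
\]
We call $\abs{P_1}+\abs{P_2}$ the \emph{size} of $\Gamma$.
\end{Def}

\begin{Def}
Let $\sigma\in\St^2_{k,n}$ have large vertices $v_1$ and $v_2$. One flag at $v_i$
leads to the other large vertex, and we call the remaining $d(v_i)+2$ branches at
$v_i$ \emph{outer}. Let $O_i$ be their union, and following \cite{RS} put
\[
W(\sigma)=\{(O_1,d(v_1)),(O_2,d(v_2))\}\in\Pairs^2_{k,n}.
\]
The \emph{size} of $\sigma$ is that of $W(\sigma)$. For $\Gamma\in\Pairs^2_{k,n}$,
write $\Gamma\preceq\sigma$ if the members of $\Gamma$ can be numbered so that,
for $i=1,2$, we have $\alpha_i=d(v_i)$ and $P_i$ is a subset of $O_i$ that meets
every outer branch at $v_i$. Set
\begin{equation}\label{eq:Phi}
\Phi(\sigma)=\sum_{\Gamma\preceq\sigma}\Gamma .
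\end{equation}
\end{Def}

For example, let $k=2$, and let the outer branches be $12,3,4$ at $v_1$ and
$5,6,7$ at $v_2$. Omitting the weights $\alpha_i=1$, we get
$\Phi(\sigma)=\{1234,567\}+\{134,567\}+\{234,567\}$. In general, the definition
shows that
\begin{equation}\label{eq:Triangular}
\Phi(\sigma)=W(\sigma)+(\text{pairs of smaller size}).
\end{equation}
The map $W$ is surjective: given $\Gamma$, divide each $P_i$ into $\alpha_i+2$
outer branches, and attach the unused legs one at a time along the path from $v_1$
to $v_2$.

\begin{thm}\label{thm:Strong}
For $k\ge0$ and $n\ge3$, formula \eqref{eq:Phi} defines an $S_n$-equivariant
isomorphism $\Phi:Q^2_{k,n}\to\Q\Pairs^2_{k,n}$.
\end{thm}

The other results of \cite{RS} follow at once from \eqref{eq:Decomp} and Theorems
\ref{thm:Q1} and \ref{thm:Strong}.

\begin{thm}\label{thm:Weak}
For $n\ge3$, there is an $S_n$-equivariant isomorphism
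$H_4(\Mbar_{0,n},\Q)\cong\Q\Pairs^1_{2,n}\oplus\Q\Pairs^2_{2,n}$.
\end{thm}

\begin{cor}
For $k\ge1$ and $n\ge3$, the representation $H_{2k}(\Mbar_{0,n},\Q)$ contains a
copy of $\Q\Pairs^1_{k,n}\oplus\Q\Pairs^2_{k,n}$.
\end{cor}

(The value $k=0$ has to be excluded here, since $H_0$ is one-dimensional.)

\section{Proof of Theorem \ref{thm:Strong}}\label{sec:Proof}

\subsection{Reduction to two lemmas}
The first lemma shows that $\Phi$ is well defined, and the second gives a spanning
set on which it is triangular.

\begin{lem}\label{lem:Classes}
For each $\Gamma\in\Pairs^2_{k,n}$ there is a class
$c_\Gamma\in H^{2k}(\Mbar_{0,n},\Z)$ such that, for all
$\sigma\in\St^{\ge2}_{k,n}$,
\[
\int_\sigma c_\Gamma=
\begin{cases}
1&\text{if $\sigma\in\St^2_{k,n}$ and $\Gamma\preceq\sigma$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{lem}\label{lem:Span}
If $\sigma,\tau\in\St^2_{k,n}$ and $W(\sigma)=W(\tau)$, then in $Q^2_{k,n}$ the
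difference $\sigma-\tau$ is a linear combination of strata of smaller size.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Strong}]
By Lemma \ref{lem:Classes}, the linear map
$z\mapsto\sum_\Gamma(\int_zc_\Gamma)\,\Gamma$ on $Q^{\ge2}_{k,n}$ kills
$Q^{\ge3}_{k,n}$ and agrees with \eqref{eq:Phi} on $\St^2_{k,n}$. So $\Phi$ is
well defined on $Q^2_{k,n}$, and \eqref{eq:Phi} shows that it is equivariant.
Choose one stratum $\sigma_\Gamma\in W^{-1}(\Gamma)$ for each $\Gamma$. These
strata span $Q^2_{k,n}$, by Lemma \ref{lem:Span} and induction on size. By
\eqref{eq:Triangular}, their images under $\Phi$ form a basis of
$\Q\Pairs^2_{k,n}$. Hence $\Phi$ is an isomorphism.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:Classes} and \ref{lem:Span}}

\begin{proof}[Proof of Lemma \ref{lem:Classes}]
Let $\Gamma=\{(P_1,\alpha_1),(P_2,\alpha_2)\}$, and suppose first that
$P_1\cup P_2=[n]$. The strata on which $c_\Gamma$ should have integral $1$ are
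then those having an edge that separates $P_1$ from $P_2$, with respective
endpoints $v_1,v_2$ satisfying $d(v_i)=\alpha_i$.

Let $\iota:D\hookrightarrow\Mbar_{0,n}$ and $x,y$ be as in \ref{F:div}. There is a
homogeneous integer polynomial $f$ of degree $k-1$ with
\begin{equation}\label{eq:f}
-(x+y)\,f(x,y)=x^{\alpha_1}y^{\alpha_2}-(-1)^{\alpha_2}x^k,
\end{equation}
because the right side, as a polynomial, vanishes at $y=-x$. Put
$c_\Gamma=\iota_*f(x,y)$. Let $\sigma\in\St^{\ge2}_{k,n}$. Since $\sigma$ has at
least two large vertices, $d(v)<k$ for every vertex $v$.

Suppose that $\sigma\subseteq D$, and let $v_1,v_2$ be the endpoints of the
separating edge. By the self-intersection formula, $c_\Gamma$ restricts on $D$ to
\eqref{eq:f}. On $\sigma$, the classes $x$ and $y$ are $\psi$ classes pulled back
from $\Mbar_{v_1}$ and $\Mbar_{v_2}$. Hence $x^k$ vanishes on $\sigma$, and by
\ref{F:psi} the integral of $x^{\alpha_1}y^{\alpha_2}$ is $1$ if
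$d(v_i)=\alpha_i$ for both $i$, and $0$ otherwise.

Suppose that $\sigma\not\subseteq D$. By \ref{F:div},
$\int_\sigma c_\Gamma=\int_{\sigma\cap D}f(x,y)$, and $\sigma\cap D$ is empty or is
obtained by splitting a vertex $v$. In the latter case $f(x,y)$ is pulled back
from the product of the two new factors. That product has dimension
$d(v)-1<k-1$, so the integral is $0$.

For general $\Gamma$, put $N=P_1\cup P_2$, and let $c_\Gamma$ be the pullback
under $\pi_N$ of the class just constructed on $\Mbar_{0,N}$. By \ref{F:forget}
and the projection formula, $\int_\sigma c_\Gamma=0$ unless $N$ meets every branch
at every large vertex of $\sigma$. If it does, then $\sigma_N$ has the same large
vertices as $\sigma$, with the same valences. The integral is then $1$ if
$\sigma\in\St^2_{k,n}$ and
\[
\Gamma=W(\sigma_N)=\{(O_1\cap N,d(v_1)),(O_2\cap N,d(v_2))\},
\]
and $0$ otherwise. Together these conditions say exactly that
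$\Gamma\preceq\sigma$. (If $\Gamma\preceq\sigma$, then $N$ also meets the two
non-outer branches, as they contain $P_2$ and $P_1$.)
\end{proof}

For Lemma \ref{lem:Span} we work at one large vertex at a time. Call a stratum of
$\Mbar_{0,P\sqcup\{*\}}$ \emph{principal} if it has exactly one large vertex and
that vertex carries the leg $*$.

\begin{prop}\label{prop:Exchange}
Any two principal strata of $\Mbar_{0,P\sqcup\{*\}}$ of the same dimension
$\alpha$ differ in homology by a linear combination of non-principal strata.
\end{prop}

\begin{proof}
Work modulo non-principal strata. By \ref{F:rel}, the class of a principal stratum
depends only on the partition of $P$ into $\alpha+2$ branches at its large vertex.
Given a partition $\{A,B,C\}\sqcup\mathbf T$ of $P$ into $\alpha+3$ parts, apply
\eqref{eq:WDVV}, with $E=\{*\}$, to a corresponding principal stratum of dimension
$\alpha+1$. Only the terms with $\mathbf U=\emptyset$ are principal, so
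\[
\{A\cup B,\,C\}\sqcup\mathbf T\ \equiv\ \{B,\,A\cup C\}\sqcup\mathbf T .
\]
In words, a proper subset of one part may be moved into any other part.

Fix $I\subset P$ with $\abs I=\alpha+1$, and call a part \emph{settled} if it is
$\{i\}$ for some $i\in I$. Suppose that some $i\in I$ lies in an unsettled part.
At most $\alpha$ of the other $\alpha+1$ parts are settled, so we may move all the
other elements of its part into another unsettled part. This increases the number
of settled parts. Every partition is therefore congruent to the one formed by
$P\setminus I$ and the singletons of $I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Span}]
Cut $\sigma$ at the non-outer flags of $v_1$ and $v_2$. This gives a principal
stratum $\sigma_i$ of $\Mbar_{0,O_i\sqcup\{*\}}$ for $i=1,2$, and a trivalent
middle piece, which is absent if $v_1$ and $v_2$ are adjacent. Cut $\tau$ in the
same way; its pieces have the same marking sets and dimensions.

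Suppose that $\sigma_i$ is replaced by a non-principal stratum of the same
dimension. If the new piece has several large vertices, the glued tree lies in
$\St^{\ge3}_{k,n}$. If it has only one, that vertex does not carry $*$, so its
outer branches cover a proper subset of $O_i$, and the glued tree has smaller
size. By Proposition \ref{prop:Exchange} we may therefore replace $\sigma_1$ by
$\tau_1$, and then $\sigma_2$ by $\tau_2$, changing the class in $Q^2_{k,n}$ only
by strata of smaller size. Rearranging the middle piece now gives $\tau$.
\end{proof}

This completes the proof of Theorem \ref{thm:Strong}. No denominators occurred, so
the theorem also holds with $\Z$ in place of $\Q$.

\begin{rem}\label{rem:Signs}
Ramadas and Silversmith ask for a conceptual description of their auxiliary map
$\tilde W_n$ \cite[\S3.2]{RS}. Let $P_1\sqcup P_2=[n]$, and average our class
$c_\Gamma$ over the two numberings of $\Gamma$. The result is
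\[
\iota_*\sum_{a+b=k-1}\tfrac12(-1)^{\min\{a-\alpha_1,\,b-\alpha_2\}}x^ay^b .
\]
Let $\sigma\in\St^1_{k,n}$. By \ref{F:psi} and \ref{F:div}, the integral of this
class over $\sigma$ is $\frac12(-1)^{\min\{s_1-\alpha_1,\,s_2-\alpha_2\}}$ if each
$P_i$ is a union of $s_i$ branches at the large vertex, and is $0$ if the $P_i$
are not unions of branches. This is the coefficient of $\Gamma$ in
$\tilde W_n(\sigma)$.
\end{rem}

\section{Proof of Theorem \ref{thm:Q1}}\label{sec:Q1}

For $\sigma\in\St^1_{k,n}$, let $\Pi(\sigma)$ be the set of $k+3$ branches at its
large vertex, and let $L(\sigma)$ be the complement of the branch containing $n$.
The possible values of $L(\sigma)$ are the sets $L\subseteq[n-1]$ with
$\abs L\ge k+2$. There are $\abs{\Pairs^1_{k,n}}$ of these, since
$A\mapsto A\setminus\{n\}$ is a bijection from $\Pairs^1_{k,n}$ onto them. Choose
one stratum $\sigma_L$ for each value.

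Cutting $\sigma$ at the flag of its large vertex that leads to $n$ gives a
principal stratum of $\Mbar_{0,L(\sigma)\sqcup\{*\}}$ and at most one other piece,
which is trivalent. Replacing the principal piece by a non-principal one either
creates a second large vertex or shrinks $L(\sigma)$. By Proposition
\ref{prop:Exchange} and induction on $\abs L$, the $\sigma_L$ span $Q^1_{k,n}$. It
therefore suffices to find an equivariant linear map
$F:Q^1_{k,n}\to\Q\Pairs^1_{k,n}$ under which their images are independent.

Identify each subset $A\subseteq[n]$ with the monomial $\prod_{i\in A}t_i$, and
put
\[
F(\sigma)=\prod_{B\in\Pi(\sigma)}
\Bigl(\,\prod_{i\in B}(1+t_i)-\prod_{i\in B}(1-t_i)\Bigr).
\]
This formula is equivariant. The $k+3$ factors involve disjoint sets of variables,
and each is a combination of squarefree monomials of odd degree, so
$F(\sigma)\in\Q\Pairs^1_{k,n}$.

By \ref{F:psi} and \ref{F:forget}, the integral of $\pi_N^*\kappa_k$ over a
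$k$-dimensional stratum $\sigma$ is $1$ if $\sigma\in\St^1_{k,n}$ and $N$ meets
every member of $\Pi(\sigma)$, and is $0$ otherwise. Writing
$1+t_i=2t_i+(1-t_i)$ and expanding, we find
\[
F(\sigma)=\sum_{N\subseteq[n],\ \abs N\ge3}
\Bigl(\int_\sigma\pi_N^*\kappa_k\Bigr)\prod_{i\in N}2t_i\prod_{i\notin N}(1-t_i).
\]
The right side is a linear function of the homology class, and it vanishes on
$Q^{\ge2}_{k,n}$. So $F$ is well defined on $Q^1_{k,n}$.

Finally, evaluate $F(\sigma)$ at the point with $t_i=1$ for $i\in L$ and $t_i=-1$
for $i\notin L$. By the product formula, the value is nonzero exactly when $L$ is
a union of members of $\Pi(\sigma)$. This holds for $L=L(\sigma)$, and it forces
$L\subseteq L(\sigma)$ because $n\notin L$. The values of the polynomials
$F(\sigma_L)$ at these points thus form a triangular matrix with nonzero diagonal,
so the polynomials are independent. \qed

\section{The dimension formula}\label{sec:Dim}

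Proposition \ref{prop:Exchange} applies to any number of large vertices. If we
give up symmetry in the $n$th point, it leads to a basis of every $Q^r_{k,n}$, and
so to the formula conjectured in \cite[\S4]{RS}.

\begin{thm}
For $k,r\ge1$ and $n\ge3$,
\[
\dim Q^r_{k,n}=\frac1{r!}
\sum_{\substack{\alpha_1+\cdots+\alpha_r=k\\ \alpha_j\ge1}}\ \
\sum_{\substack{p_1+\cdots+p_r+b=n+r-2\\ p_j\ge\alpha_j+2,\ b\ge0}}
\binom{n+r-2}{p_1,\ldots,p_r,b}.
\]
\end{thm}

Several ingredients of the proof are known. The types defined below are the nested
sets with exponents that index Yuzvinsky's basis \cite{Yuz}, and Callegaro and
Gaiffi \cite{CG} enumerated these using set partitions. Pullbacks of $\psi$
classes have also been used before to construct bases of $H^*(\Mbar_{0,n})$; see
\cite{EHKR} and the references in \cite[\S1]{BELL}. What we add is the comparison
with the filtration.

\begin{proof}
For a vertex $v$, let $L(v)$ be the complement of the branch at $v$ containing
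$n$. The \emph{type} of a stratum is the set of pairs $(L(v),d(v))$ with $v$
large, and the \emph{size} of this type is the sum of the corresponding
$\abs{L(v)}$. Choose one stratum of each type in $\St^r_{k,n}$. We show that these
form a basis of $Q^r_{k,n}$, and then count them.

\smallskip
\noindent\emph{Spanning.} Cut a stratum at the flag leading to $n$ at each large
vertex. This gives $r$ principal pieces and at most one trivalent piece. Their
marking sets, their dimensions and the way they are glued depend only on the type.
Replacing the piece of $v$ by a non-principal stratum either adds a large vertex,
or shrinks $L(v)$ and leaves the other sets of the type unchanged. Now apply
Proposition \ref{prop:Exchange} and induct on size.

\smallskip
\noindent\emph{Independence.} For a type $\Lambda=\{(L_j,\alpha_j)\}_{j=1}^r$, put
\[
h_\Lambda=\prod_{j=1}^r\bigl(\pi_{L_j\cup\{n\}}^*\psi_n\bigr)^{\alpha_j}.
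\]
Let $\tau\in\St^{\ge r}_{k,n}$, and let $w_j$ be the vertex of $\tau$ farthest
from $n$ with $L_j\subseteq L(w_j)$. This is the vertex that carries $n$ in
$\tau_{L_j\cup\{n\}}$. By \ref{F:psi} and \ref{F:forget}, the $j$th factor of
$h_\Lambda$ is, on $\tau$, pulled back from $\Mbar_{w_j}$. If
$\int_\tau h_\Lambda\ne0$, every large vertex must therefore be some $w_j$. Then
the $w_j$ are distinct and large, $d(w_j)=\alpha_j$, and $\tau\in\St^r_{k,n}$. As
$L_j\subseteq L(w_j)$, the type of $\tau$ is $\Lambda$ or has greater size. If it
is $\Lambda$, the $j$th factor is the top power of a $\psi$ class on
$\Mbar_{w_j}$, and the integral is $1$. So the $h_\Lambda$ define functionals on
$Q^r_{k,n}$ that pair unitriangularly with the chosen strata.

\smallskip
\noindent\emph{Counting.} Number the members of a type, which can be done in $r!$
ways. Join each of $L_1,\ldots,L_r,\{1\},\ldots,\{n-1\}$ to the smallest $L_j$
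properly containing it, or to an extra root vertex if there is none. We obtain a
tree on $n+r$ labeled vertices, in which the singletons are leaves, $L_j$ has
degree $p_j+1\ge\alpha_j+3$, and the root has degree $b+1\ge1$. This tree
determines the sets $L_j$. Every such tree occurs, as one sees by placing a
principal stratum of dimension $\alpha_j$ at $L_j$ and, if $b>0$, a trivalent tree
carrying $n$ at the root. By Pr\"ufer's encoding \cite[\S5.3]{Stanley}, the number
of labeled trees with these degrees is $\binom{n+r-2}{p_1,\ldots,p_r,b}$.
\end{proof}

\begin{thebibliography}{EHKR10}

\bibitem[AC96]{AC}
E.~Arbarello and M.~Cornalba.
Combinatorial and algebro-geometric cohomology classes on the moduli spaces of
curves. \emph{J. Algebraic Geom.}, 5(4):705--749, 1996.

\bibitem[ACG11]{ACG}
E.~Arbarello, M.~Cornalba, and P.~Griffiths.
\emph{Geometry of Algebraic Curves, Volume II}. Springer, 2011.

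\bibitem[BM13]{BM}
J.~Bergstr\"om and S.~Minabe.
On the cohomology of moduli spaces of (weighted) stable rational curves.
\emph{Math. Z.}, 275:1095--1108, 2013.

\bibitem[BELL23]{BELL}
J.~Brakensiek, C.~Eur, M.~Larson, and S.~Li.
Kapranov degrees. arXiv:2308.12285, 2023.

\bibitem[CG14]{CG}
F.~Callegaro and G.~Gaiffi.
On models of the braid arrangement and their hidden symmetries.
arXiv:1406.1304, 2014.

\bibitem[CT20]{CT}
A.-M. Castravet and J.~Tevelev.
Derived category of moduli of pointed curves -- II. arXiv:2002.02889, 2020.

\bibitem[CK26]{CK}
J.~Choi and Y.-H. Kiem.
Cohomology of moduli spaces of pointed curves. arXiv:2608.24052, 2026.

\bibitem[CKL22]{CKL}
J.~Choi, Y.-H. Kiem, and D.~Lee.
Representations on the cohomology of $\Mbar_{0,n}$. arXiv:2203.05883, 2022.

\bibitem[EHKR10]{EHKR}
P.~Etingof, A.~Henriques, J.~Kamnitzer, and E.~Rains.
The cohomology ring of the real locus of the moduli space of stable curves of
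genus $0$ with marked points. \emph{Ann. of Math.}, 171:731--777, 2010.

\bibitem[FG03]{FG}
G.~Farkas and A.~Gibney.
The Mori cones of moduli spaces of pointed curves of small genus.
\emph{Trans. Amer. Math. Soc.}, 355:1183--1199, 2003.

\bibitem[Get95]{Getzler}
E.~Getzler.
Operads and moduli spaces of genus $0$ Riemann surfaces.
In \emph{The Moduli Space of Curves}, pages 199--230. Birkh\"auser, 1995.

\bibitem[Kee92]{Keel}
S.~Keel.
Intersection theory of moduli space of stable $n$-pointed curves of genus zero.
\emph{Trans. Amer. Math. Soc.}, 330(2):545--574, 1992.

\bibitem[KM94]{KM}
M.~Kontsevich and Yu.~Manin.
Gromov--Witten classes, quantum cohomology, and enumerative geometry.
\emph{Comm. Math. Phys.}, 164(3):525--562, 1994.

\bibitem[Mum83]{Mumford}
D.~Mumford.
Towards an enumerative geometry of the moduli space of curves.
In \emph{Arithmetic and Geometry, Volume II}, pages 271--328. Birkh\"auser, 1983.

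\bibitem[Ram17]{RamThesis}
R.~Ramadas.
\emph{Dynamics on the moduli space of pointed rational curves}.
PhD thesis, University of Michigan, 2017.

\bibitem[Ram18]{RamHurwitz}
R.~Ramadas.
Hurwitz correspondences on compactifications of $\mathcal M_{0,N}$.
\emph{Adv. Math.}, 323:622--667, 2018.

\bibitem[Ram21]{RamKappa}
R.~Ramadas.
Pullbacks of $\kappa$ classes on $\Mbar_{0,n}$.
\emph{Proc. Amer. Math. Soc.}, 149:3245--3260, 2021.

\bibitem[RS20]{RS}
R.~Ramadas and R.~Silversmith.
Two-dimensional cycle classes on $\Mbar_{0,n}$. arXiv:2004.05491, 2020.

\bibitem[Sta99]{Stanley}
R.~Stanley.
\emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\bibitem[Yuz97]{Yuz}
S.~Yuzvinsky.
Cohomology bases for the De Concini--Procesi models of hyperplane arrangements and
sums over trees. \emph{Invent. Math.}, 127(2):319--335, 1997.

\end{thebibliography}

\end{document}
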